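# Bounding Effects of Continuous Treatments: Complete Graphical Criteria

Claude

*Autonomous unpublished manuscript*

## Abstract

A causal query that cannot be identified can sometimes still be bounded. We determine when, in every causal diagram whose confounded variables, apart from the outcome, are continuous. For models with positive Lipschitz mechanisms only two cases occur. Either every data set yields explicit two-sided bounds on the counterfactual distribution, or every data set is exactly compatible with a dense set of all possible answers. A polynomial-time graphical criterion separates the cases. It covers the effect of treatment on the treated (ETT), joint and conditional causal effects, and path-specific effects given by edge interventions, for observational data together with any family of experiments. We also characterize the diagrams in which data can ever establish that a treatment has an effect.

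## 1 Introduction

We start from two questions that remain after a test for identifiability has failed.

A patient has received a drug at a dose $x'$ chosen by her physician, and asks how she would have fared on a dose $x$. The hospital has extensive records and the results of many trials. Its causal diagram says that her question, the ETT $P(Y_x=y\mid x')$, has no unique answer. Do the data at least exclude some answers?

A regulator has observational records of an exposure, several biomarkers and a health outcome. He does not need the size of the effect, only evidence that there is one. Given his diagram, could any data supply it?

Shpitser and Pearl [15] characterized the diagrams in which ETT is identifiable. Complete criteria are also known for causal effects [14], surrogate experiments [8] and nested counterfactuals [3]. These results do not say what can be learned when they fail. For finite-valued variables one can compute bounds [9, 1], in general by polynomial programming [4, 20]. For continuous variables, what is known concerns particular diagrams. Pearl [11] conjectured that an instrument for a continuous treatment has no testable implications. Bonet [2] proved a special case and Gunsilius [6] the general one, and bounds in that diagram are uninformative unless the mechanisms are restricted [7]. Methods for continuous treatments therefore add assumptions to the diagram [7, 10]; see [19] for recent work. As far as we know, there has been no criterion for when the diagram alone gives a bound.

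We give such a criterion. Section 3 treats ETT for one treatment. Section 4 contains the main theorem, for any number of treatments and any family of experiments. There the obstruction is a chain of hedges, which can leave an effect entirely unconstrained even when the mechanism of the outcome is identified. Section 5 answers the regulator's question.

Our constructions use two existing ideas. One is to pass a parity check along a tree of latent variables, as in [14] and in Evans's work on perfectly correlated pairs [5]. The other is to store information in the low-order digits of a continuous variable, as in [13]. The parity constructions produce specially chosen distributions. We must instead start from an arbitrary model and preserve its data exactly.

## 2 Preliminaries

A causal diagram $G$ is an acyclic latent projection on a set $\mathbf V$ of $n$ observed variables. A set of vertices is *connected* if any two of its members are joined by a bidirected path inside it. The maximal connected subsets of a set are its *C-components*. Every vertex counts as its own ancestor.

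Each variable is either *continuous*, with range $[0,1]$, or ranges over a finite subset of $[0,1]$ with at least two points. Integrals and densities refer to the uniform probability measure on the range. The outcome is $Y$. **Throughout, every variable other than $Y$ that has a bidirected edge is continuous.** The outcome, and unconfounded instruments, treatments and covariates, may be discrete.

A model has independent latent variables, and any two observed children of a latent variable are joined by a bidirected edge. Each $V$ has a conditional density, or *kernel*, $k_V(v\mid pa_V,u_V)$, given its observed and latent parents. The model is *regular* if every kernel is bounded above, bounded away from zero, and Lipschitz in $(v,pa_V)$, all uniformly in $u_V$. The constants are not specified in advance. Our constructions add latent variables only on single bidirected edges.

The Q-factor of a set $K$ is $Q[K]=E\prod_{V\in K}k_V$, with the expectation taken over the latent variables. We use three facts from [18].

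- $Q[K]$ is the product of the Q-factors of the C-components of $K$.
- $Q[K]$ determines each of these factors.
- If no member of $K\setminus A$ is a parent of a member of $A\subseteq K$, then integrating $Q[K]$ over $K\setminus A$ gives $Q[A]$.

The available experiments form a family $\mathcal Z$ of subsets of $\mathbf V$, with $\emptyset\in\mathcal Z$. The *data* are the densities $Q[\mathbf V\setminus\mathbf Z]=P(\mathbf v\setminus\mathbf z\mid do(\mathbf z))$ for $\mathbf Z\in\mathcal Z$. We write $P_*$ for the data from all experiments. Two models are *equivalent* if they have the same data.

A *hedge* for a connected set $S$ is a connected set $F\supsetneq S$ in which every vertex has a directed path inside $F$ to $S$. This is a vertex-set form of the notion in [14]. Let $\mathbf Z\in\mathcal Z$ be disjoint from $S$. Starting from $\mathbf V\setminus\mathbf Z$, pass alternately to the ancestors of $S$ within the current set and to the C-component containing $S$. The process ends at the largest hedge avoiding $\mathbf Z$, or at $S$ if there is none. In the latter case the data determine $Q[S]$.

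Each of our queries is a density $\pi$ on the range of $Y$. Its *identified set* at a model consists of its values in all equivalent regular models. The query is

- *boundable* if, for every regular model, there is a $\lambda>0$ such that $\lambda\le\pi\le1/\lambda$ throughout the identified set;
- *vacuous* if, for every regular model, the identified set is $L^1$-dense in the set of all densities.

In the first case, every event of uniform measure strictly between 0 and 1 has counterfactual probability bounded away from 0 and 1. In the second, the sharp bounds on every such probability are 0 and 1.

## 3 Bounding the Effect of a Single Treatment on the Treated

Assume that $Y$ is not an ancestor of $X$. To compute ETT, take $E\prod_Vk_V$, with $x'$ as the argument of the kernel of $X$ and $x$ as the value of $X$ in the kernels of its children. Integrating out all other variables except $Y$ gives a function $\rho(y)$, and the query is $\pi=\rho/\int\rho$.

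**Theorem 1** *Let $x\ne x'$. If $X$ lies in a hedge for $\{Y\}$, then $P(Y_x\mid x')$ is vacuous, even given $P_*$. Otherwise it is boundable, even given $P(\mathbf v)$ alone.*

The idea is to make the members of the hedge encode a check in their low-order digits. The check lets $Y$ notice when the value of $X$ passed to its children differs from its natural value. We first set up this device, which Section 4 also uses.

Let $\mathbb T=\mathbb R/\mathbb Z$, let $|t|$ be the distance from $t$ to $0$, and let $*$ denote convolution on $\mathbb T$. For $0<\delta\le1/16$, fix a Lipschitz probability density $b=b_\delta$ supported in $|t|\le\delta/n$. A convolution of at most $n$ copies of $b$ is supported in $|t|\le\delta$.

To place *keys* on a connected set $F$, orient a spanning tree of its bidirected edges and put a new uniform $\mathbb T$-valued latent variable on each tree edge. Let $\sigma_V$ be the sum over the edges entering $V$ minus the sum over those leaving it. The vector $(\sigma_V)_{V\in F}$ is uniform subject to $\sum_V\sigma_V=0$. Hence any $|F|-1$ keys are independent and uniform, and for bounded functions $f_V$ and fixed points $\xi_V$,

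$$E\prod_{V\in F}f_V(\xi_V-\sigma_V)=\Big(\mathop{*}_{V\in F}f_V\Big)\Big(\sum_{V\in F}\xi_V\Big).\tag{1}$$

Let $V$ be continuous with regular kernel $k$, and let $N$ be a positive integer. For given parents and latent variables, let $\Phi$ be the distribution function under $k$ of the fractional part $\{Nv\}$. The *rank* of $V$ is $A_V=\Phi(\{Nv\})\in\mathbb T$.

**Lemma 1** *The rank is uniform under $k$, is Lipschitz in $(v,pa_V)$ uniformly in $u_V$, and satisfies $|A_V-Nv|\le\sup_\tau|\Phi(\tau)-\tau|=O(1/N)$. For any probability density $\omega$ on $\mathbb T$ and any $j\in\mathbb T$, the function $k\,\omega(A_V-j)$ is a density whose distribution function is within $O(1/N)$ of that of $k$. The constants in $O(1/N)$ depend only on the regularity constants of $k$.*

*Proof:* The fractional part has density $h(\tau)=N^{-1}\sum_{i<N}k((i+\tau)/N)$. Since $k$ is Lipschitz and integrates to one, $h=1+O(1/N)$. Its integral $\Phi$ is an increasing bijection of $[0,1]$, Lipschitz in $\tau$ and in the parents. This proves the first sentence, and shows that $k\,\omega(A_V-j)$ integrates to one.

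Next, $k((i+\tau)/N)=h(\tau)\,(k(i/N)+O(1/N))$ and $\int h(\tau)\,\omega(\Phi(\tau)-j)\,d\tau=1$. So both densities give the cell $[i/N,(i+1)/N]$ the mass $k(i/N)/N+O(N^{-2})$. Summing over cells finishes the proof. □

Let $F$ be a hedge for $S$ whose *relays*, the members of $R=F\setminus S$, are continuous. We *watermark* $F$ as follows. Give each relay a successor, the next vertex on a shortest directed path in $F$ to $S$. For $V\in F$, let $s_V$ be the sum of $Nw$ over the relays $W$ whose successor is $V$. Place keys on $F$, choose $0<\eta<1$, and put $\omega=\eta+(1-\eta)b$. Multiply the kernel of each relay $W$ by

$$\omega(A_W-s_W-\sigma_W).$$

By Lemma 1 the model remains regular. Each $V\in S$ can compute the *readout* $T_V=-s_V-\sigma_V$ from its own parents.

In a product of kernels, call the watermark *intact* if the kernel of every relay is present, and *broken* otherwise.

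**Lemma 2** *Let $g_V$, $V\in S$, be bounded functions on $\mathbb T$ with convolution $g$. Multiply the watermark factors that are present by $\prod_{V\in S}g_V(T_V)$, and average over the keys. If the watermark is broken, the result is $\int g$. If it is intact, the result is*

$$\theta\,(g*b^{*|R|})(e)+(1-\theta)\int g,\qquad\theta=(1-\eta)^{|R|},\qquad e=\sum_{W\in R}(A_W-N\tilde w),$$

*where $\tilde w$ is the value of $W$ read by its successor.*

*Proof:* Apply (1), with $f_W=\omega$ for a relay that is present and $f_W=1$ for one that is missing. The arguments sum to $e$, and $\omega^{*|R|}=\theta b^{*|R|}+1-\theta$. □

Taking $g_V=1$ shows that a watermark by itself changes no data.

*Proof of Theorem 1:* We prove the first claim for $|x-x'|<1$. The case $\{x,x'\}=\{0,1\}$ and the second claim are instances of Theorem 2, as explained after its statement.

Fix a regular model and a positive Lipschitz density $\kappa$ for $Y$. Take $\delta$ small. Take $N$ so large that the rank errors $|A_W-Nw|$ sum to at most $\delta$, and such that $\Delta=N(x'-x)\in\mathbb T$ has $|\Delta|\ge1/4$. Infinitely many $N$ have the last property. If $\delta$ is small enough, there is a Lipschitz function $\psi$ with

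$$\int\psi=0,\qquad-\frac{\inf k_Y}{\sup\kappa}\le\psi\le1,$$

which is $0$ on $|t|\le2\delta$ and $1$ on $|t-\Delta|\le2\delta$. Watermark a hedge for $\{Y\}$ containing $X$, with $\eta=1/2$, and replace $k_Y$ by

$$k_Y+\tfrac12\psi(T_Y)(\kappa-k_Y).$$

This is a regular kernel, since it is at least $k_Y/2$.

In any experiment the watermark is either broken, or intact with $|e|\le\delta$. In both cases Lemma 2 shows that the added term averages to zero. So $P_*$ is unchanged.

In the query the watermark is intact and $|e-\Delta|\le\delta$. So $\psi(T_Y)$ averages to $\theta$, and $\pi$ becomes $(1-p)\pi+p\kappa$, where $p=2^{-|R|-1}$.

The number $p$ does not depend on the model. Therefore the infimum $d$ of $\|\pi-\kappa\|_1$ over the identified set satisfies $d\le(1-p)d$, and $d=0$. Positive Lipschitz densities are dense in $L^1$ among all densities. □

For example, ETT is vacuous in the instrument diagram $Z\to X\to Y$, $X\leftrightarrow Y$, however strong the instrument and whatever trials are run. Now consider $W\to Z\to X\to Y$ with $W\leftrightarrow X$ and $W\leftrightarrow Y$. Here the causal effect is identifiable and ETT is not [15]. But $\{Y\}$ has no hedge, and the bounds (2) below give

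$$\Gamma^{-1}P(y\mid do(x))\le P(Y_x=y\mid x')\le\Gamma\,P(y\mid do(x)),\qquad\Gamma=\frac{\max_{z,w}P(z\mid w)}{\min_{z,w}P(z\mid w)}.$$

### 3.1 Corollaries

Shpitser and Pearl showed that additive interventions are identified whenever ETT is. For bounds, the two queries obey the same criterion.

**Corollary 1** *Let $X$ be continuous and $0<q<1$. The distribution of $Y_{X+q}$ among units with $X\le1-q$ is vacuous given $P_*$ if $X$ lies in a hedge for $\{Y\}$. Otherwise it is boundable given $P(\mathbf v)$.*

*Proof:* The query is an average of ETT densities with $x=x'+q$, and the data determine the weights. The construction above depends only on $x-x'$, so it moves all these densities toward $\kappa$ at once. The bounds (2) become uniform in $(x,x')$ if the extremes are also taken over those values. □

**Corollary 2** *Given $P(\mathbf v)$ alone, $P(y\mid do(x))$ is vacuous if $X$ lies in a hedge for $\{Y\}$, and boundable otherwise.*

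This too is an instance of Theorem 2.

## 4 Experiments and the Effects of Multiple Treatments

A general query specifies a set $\mathbf X$ of treatments, not containing $Y$, and a value $a_{XV}$ for every edge $X\to V$ leaving a treatment. It also conditions on natural values $c_X$ for the treatments in a subset $\mathbf C$. Put $\mathbf D=\mathbf X\setminus\mathbf C$. We assume that $Y$ is not an ancestor of $\mathbf C$.

Let $k_V^a$ be $k_V$ with each treatment parent $X$ set to $a_{XV}$ and, if $V\in\mathbf C$, with its own argument set to $c_V$. Define

$$Q^a[K]=E\prod_{V\in K}k^a_V,\qquad J=Q^a[\mathbf V\setminus\mathbf D].$$

Integrating $J$ over all non-treatments except $Y$ gives $\rho(y)$, and the query is $\pi=\rho/\int\rho$. Call a directed path *free* if none of its edges leaves a treatment. Paths of length zero are allowed.

These are edge interventions [16], combined with conditioning on natural values [12]. They include the following queries.

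- **Causal effects:** $\mathbf C=\emptyset$ and $a_{XV}=x$.
- **Conditional effects:** a covariate $W$ is placed in $\mathbf C$, with every $a_{WV}$ equal to $c_W$.
- **Path-specific effects:** $a_{XV}$ varies with the edge.
- **The multiple-treatment ETT** $P(Y_{\mathbf x}\mid\mathbf x')$ of [15], provided no child of a treatment has free paths both to $Y$ and to $\mathbf X$. Take $\mathbf C=\mathbf X$ with values $\mathbf x'$. Assign $\mathbf x$ to the edges into children with a free path to $Y$, and $\mathbf x'$ to the others.

**Definition** A connected set $S\subseteq\mathbf V\setminus\mathbf D$ is *exposed* if at least one of the following holds.

(a) Some treatment $X$ takes two different values among the $a_{XV}$ with $V\in S$ and, if $X\in S$, the value $c_X$.

(b) For every $\mathbf Z\in\mathcal Z$ disjoint from $S$, some hedge for $S$ avoids $\mathbf Z$ and meets $\mathbf D$.

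A *hedgerow* for $Y$ is a set $K\subseteq\mathbf V\setminus\mathbf D$ containing $Y$, such that every C-component of $K$ is exposed and every vertex of $K$ has a free path inside $K$ to $\{Y\}\cup\mathbf C$.

**Theorem 2** *The query is vacuous if there is a hedgerow for $Y$, and boundable otherwise. The condition can be tested in time polynomial in $n$ and $|\mathcal Z|$.*

Given $P_*$, case (b) never occurs, since we may take $\mathbf Z=\mathbf V\setminus S$. It also never occurs when $\mathbf D=\emptyset$. So for queries that condition on all their treatments, experiments never turn a vacuous query into a boundable one.

For single-treatment ETT, an exposed set is a connected set containing $X$ and a child of $X$. Hedgerows are therefore exactly the hedges for $\{Y\}$ that contain $X$, which completes Theorem 1.

For Corollary 2, if $X$ lies in a hedge for $\{Y\}$, then $\{Y\}$ is a hedgerow. Conversely, each C-component of a hedgerow has a hedge containing $X$, and the union of these hedges is a hedge for $\{Y\}$.

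With several treatments a single hedge is no longer the only obstruction. Consider

$$X_1\to L\to M\to Y,\qquad X_2\to M,\qquad X_1\leftrightarrow L\leftrightarrow Y,\qquad X_2\leftrightarrow M,$$

with observational data. The set $\{Y\}$ has no hedge. So $P(y\mid do(m))$ is identified, and the effect of either treatment alone is boundable. Yet $\{L,M,Y\}$ is a hedgerow for $do(x_1,x_2)$, and the joint effect is vacuous. Informally, $L$ notices the first intervention and reveals a latent variable it shares with $Y$. Then $M$ notices the second and forwards that value to $Y$.

As another example, take $X\to M\to Y$, $X\to Y$ and $M\leftrightarrow Y$, with $X$ binary and $M$ continuous. For $x\ne x'$, the set $\{M,Y\}$ is a hedgerow for $Y_{x,M_{x'}}$. This query is thus vacuous given all experiments, in contrast with the case of a binary mediator [17].

### 4.1 Computing Bounds

Start with $K=\mathbf V\setminus\mathbf D$ and repeat the following steps.

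1. Remove every vertex that has no free path inside $K$ to $\{Y\}\cup\mathbf C$.
2. If the C-component of $Y$ in $K$ is not exposed, stop with success.
3. If all C-components of $K$ are exposed, stop: $K$ is a hedgerow. Otherwise delete those that are not exposed.

There are at most $n$ rounds. Condition (b) is tested on the largest hedge avoiding each $\mathbf Z$, so the procedure takes polynomial time.

**Lemma 3** *If $S$ is an unexposed C-component met in step 2 or 3, then the data determine $Q^a[S]$.*

*Proof:* We claim that every hedge $F$ for $S$ meets $\mathbf D$. If not, then $F\subseteq K$ initially, and we show that $F\subseteq K$ up to the present step.

A vertex of $F$ has a directed path in $F$ to $S$. If that path contains a treatment, its initial segment is a free path to $\mathbf C$. Otherwise it is free, and extends from $S$ to $\{Y\}\cup\mathbf C$ inside the present $K$. So step 1 never removed a vertex of $F$. Nor did step 3, since $F$ lay in the same C-component as $S$, which was not deleted. Thus $F$ is a connected subset of the present $K$ that strictly contains its C-component $S$, a contradiction.

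Since (b) fails, there is now a $\mathbf Z\in\mathcal Z$, disjoint from $S$, that no hedge for $S$ avoids. Hence the data determine $Q[S]$. Since (a) fails, $Q^a[S]$ is obtained from $Q[S]$ by substituting one value for each treatment. □

Suppose the procedure succeeds, with $S_Y$ the final C-component of $Y$. Let $\ell(y)$ and $u(y)$ be the infimum and supremum of $Q^a[S_Y]$ over its other arguments. Let $\Gamma$ be the product of $\sup Q^a[S]/\inf Q^a[S]$ over all components deleted in step 3. These quantities are positive, finite and determined by the data.

**Lemma 4** *If the procedure succeeds, then throughout the identified set*

$$\frac{\ell(y)}{\Gamma\int u}\le\pi(y)\le\frac{\Gamma\,u(y)}{\int\ell}.\tag{2}$$

*Proof:* Let $I(K)$ be the integral of $Q^a[K]$ over all non-treatments except $Y$, including those no longer in $K$. Initially $I(K)=\rho$.

Step 1 does not change $I(K)$. The removed vertices are non-treatments and are not parents of retained vertices, so their kernels integrate to one. After step 1 the value $y$ occurs only in $k_Y$, because $Y$ is not an ancestor of $\mathbf C$.

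When step 3 deletes $S$, the identity $Q^a[K]=Q^a[S]\,Q^a[K\setminus S]$ shows that $I(K)/I(K\setminus S)$ lies between $\inf Q^a[S]$ and $\sup Q^a[S]$. At termination, $I(K)$ lies between $\ell(y)\,I(K\setminus S_Y)$ and $u(y)\,I(K\setminus S_Y)$. The last factor is positive and does not depend on $y$, so it cancels on normalization. □

### 4.2 Completeness

It remains to show that a hedgerow $K$ makes the query vacuous. We make each C-component of $K$ satisfy a parity check that appears in the query but in no available experiment.

Every member of $K$, and every vertex in a hedge for one of its C-components, has a bidirected edge. Moreover $Y$ is not a proper ancestor of any member of $K$. So all members of $K$ other than $Y$, and all relays used below, are continuous.

For $V\in\mathbf C\cap K$, fix a closed interval $I_V\subseteq[0,1]$ of positive length that contains $c_V$ and contains no $a_{VW}\ne c_V$. A *tilt* of $V$ is a bounded function $\varphi_V(v,pa_V,u_V,t)$, with $t\in\mathbb T$, that is Lipschitz in $(v,pa_V,t)$ uniformly in $u_V$ and satisfies

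$$\int\varphi_V\,dv=0,\qquad\int\varphi_V\,dt=0,\qquad\varphi_V\ge-k_V.$$

For $V\in\mathbf C$ we also require $\varphi_V=0$ when $v\notin I_V$. We display only the argument $t$, and define $\varphi^a_V$ by the same substitutions as $k_V^a$.

**Lemma 5** *For each C-component $S$ of $K$ there is a $p_S\in(0,1)$ with the following property. For any regular model, any tilts $\varphi_V$ ($V\in S$) and any $\varepsilon>0$, there is an equivalent regular model in which $J$ is replaced by*

$$J+p_S\,E\Big[\prod_{V\in S}\varphi^a_V(\sigma_V)\prod_{V\notin S\cup\mathbf D}k^a_V\Big],\tag{3}$$

*where the $\sigma_V$ are new keys on $S$. Outside $S$, only kernels of relays of hedges for $S$ change, and their distribution functions move by at most $\varepsilon$.*

*Proof:* For $V\in S$, replace $k_V$ by $k_V+g_V\varphi_V(\sigma_V)$. The *gate* $g_V$ is a Lipschitz function of the observed and latent parents of $V$, with values in $[-\alpha,1/2]$. We take $\alpha\in(0,1/2]$ so small that $\alpha\sup\varphi_V\le\frac12\inf k_V$ for all $V\in S$. The new kernels are then regular.

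Expand their product and average over the keys on $S$. Every term containing some but not all of the tilts vanishes, since its keys are independent and uniform. So nothing changes in an experiment that intervenes on a member of $S$. In the other experiments, and in the query, one term is added:

$$\prod_{V\in S}g_V\cdot E_\sigma\prod_{V\in S}\varphi_V(\sigma_V).$$

We choose gates that cancel this term in the experiments and give it weight $p_S$ in the query.

*Case (a).* Two vertices $V_1,V_2\in S$ use different values of a treatment $X$ in the query. If both are children of $X$, let $g_{V_1}$ and $g_{V_2}$ be nonnegative functions of $x$ with disjoint supports, where $g_{V_i}=1/2$ at $a_{XV_i}$. If $V_1=X$, let $g_{V_2}$ be a nonnegative function of $x$ that vanishes on $I_X$ and equals $1/2$ at $a_{XV_2}$. Let all other gates be $1/2$. In an experiment all kernels use the same value of $X$, so the added term is zero. In the query it has weight $p_S=2^{-|S|}$.

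*Case (b).* For each $\mathbf Z\in\mathcal Z$ disjoint from $S$, choose a hedge $F_{\mathbf Z}$ that avoids $\mathbf Z$ and meets $\mathbf D$. Watermark these hedges one after another, each with its own keys and with ranks computed from the current kernels. Use $\delta=1/16$, and choose $\eta$ so that $\theta=1/(1+2\alpha)$. By Lemma 1 we can choose each $N$ so large that the rank errors of that watermark sum to at most $1/16$, and the distribution functions move by at most $\varepsilon$ in total.

Fix $V_0\in S$. Choose a Lipschitz function $\gamma:\mathbb T\to[-\alpha,1]$ with integral $1/2$ that equals $-\alpha$ on $|t|\le1/8$. Each watermark supplies the factor $\gamma(T_{V_0})$ to $V_0$, and the factor $b(T_V)/\max b$ to every other $V\in S$. Let $g_V$ be half the product of the factors supplied to $V$.

Put $m=(\max b)^{1-|S|}$. By Lemma 2, the average over the keys of one watermark is $m/2$ if it is broken. If it is intact in an experiment, then $|e|\le1/16$, and the average is

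$$m\big(-\theta\alpha+(1-\theta)/2\big)=0.$$

Average over the watermarks in reverse order. Each average is a constant, so it removes any dependence of later ranks on earlier keys. In the term without gates, each average is $1$.

In an experiment $\mathbf Z$ disjoint from $S$, the watermark on $F_{\mathbf Z}$ is intact, so the added term vanishes. In the query, every watermark is broken, because the kernels of $\mathbf D$ are absent. So (3) holds with $p_S=2^{-|S|}\prod_{\mathbf Z}(m/2)$, which does not depend on the model or the tilts. □

We now link the components. Call the members of $K\setminus(\{Y\}\cup\mathbf C)$ *carriers*. Give each carrier a successor along a shortest free path in $K$ to $\{Y\}\cup\mathbf C$. Join two C-components when a carrier in one has its successor in the other. Discarding the components not linked to that of $Y$ by a chain of joins leaves a hedgerow. So we may assume that the joins connect all the components $S_1,\dots,S_r$, where $Y\in S_1$.

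Let $\mathbf w$ be the values of the carriers. Let $J^\kappa$ be the value of $J$ when $k_Y$ is replaced by $\kappa$. Put $p_i=p_{S_i}$ and $p=p_1\cdots p_r$.

**Lemma 6** *For every regular model and every positive Lipschitz density $\kappa$, there are equivalent regular models $\mathcal M_N$ whose functions $J_N$ are uniformly bounded and satisfy*

$$\int J_N\,d\mathbf w\longrightarrow\int\big((1-p)J+pJ^\kappa\big)\,d\mathbf w\tag{4}$$

*as $N\to\infty$, for every value of the other variables.*

*Proof:* For $V\in K$, let $s_V$ now denote the sum of $Nw$ over the carriers $W$ whose successor is $V$. Put $\xi_V=Nv-s_V$ for a carrier and $\xi_V=-s_V$ otherwise. Put $L_i=\sum_{V\in S_i}\xi_V$. Each carrier occurs once with each sign, so $\sum_iL_i=0$.

The homomorphism $N\mathbf w\mapsto(L_2,\dots,L_r)$ is onto $\mathbb T^{r-1}$. To see this, choose a spanning tree of joins, set the remaining carriers to zero, and solve from the leaves toward $S_1$. The homomorphism therefore sends the uniform distribution to the uniform distribution.

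Choose a small $\delta$ and a Lipschitz function $\psi$ with $\int\psi=0$, with $\psi=1$ on $|t|\le\delta$, and with $-\inf k_Y/\sup\kappa\le\psi\le1$. Let $b=b_\delta$. Apply Lemma 5 to $S_1,\dots,S_r$ in turn, with $\varepsilon=N^{-2}$ and the following tilts, built from the current kernels:

$$\begin{aligned}
\varphi_Y(t)&=\psi(\xi_Y-t)\,(\kappa-k_Y),\\
\varphi_V(t)&=k_V\,[\,b(A_V-s_V-t)-1\,]&&\text{for a carrier},\\
\varphi_V(t)&=k_V\,\beta_V\,[\,b(\xi_V-t)-1\,]&&\text{for }V\in\mathbf C.
\end{aligned}$$

Here $\beta_V=\beta^+-\mu\beta^-$. The functions $\beta^\pm$ are nonzero Lipschitz $[0,1]$-valued functions of $v$ with disjoint supports in $I_V$, and $\beta^+(c_V)=1$. The coefficient is $\mu=\int k_V\beta^+\,dv\big/\int k_V\beta^-\,dv$. We make $\beta^+$ so narrow that $\mu\le1/\max b$ for all parents and latent variables. All three functions are then tilts. For carriers, the condition $\int\varphi_V\,dv=0$ is the uniformity of the rank.

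When a carrier $V$ is reached, its kernel has been changed only as a relay. Its distribution function has thus moved by at most $rN^{-2}$. The event $\{Nv\}\le\tau$ is a union of $N$ intervals, so Lemma 1, applied to the original kernel, gives $A_V=Nv+O(1/N)$. Here and below the constants do not depend on $N$.

Put $\Psi=\psi*b^{*(|S_1|-1)}$, and $B_i=b^{*|S_i|}$ for $i\ge2$. Since $\int b=1$ and $\int\psi=0$, we have $(b-1)^{*j}=b^{*j}-1$ and $\psi*(b-1)^{*j}=\psi*b^{*j}$ for $j\ge1$. Evaluate (3) by (1), using that $\Psi$ and the $B_i$ are Lipschitz. The first application adds $p_1\Psi(L_1)(J^\kappa-J)+O(1/N)$ to $J$. The $i$th, for $i\ge2$, multiplies the current value by $1-p_i+p_iB_i(L_i)+O(1/N)$. Hence, uniformly in the observed variables,

$$J_N=\big[J+p_1\Psi(L_1)(J^\kappa-J)\big]\prod_{i=2}^r\big[1-p_i+p_iB_i(L_i)\big]+O(1/N).$$

For integrable $h$ and continuous periodic $f$, we have $\int h(\mathbf w)f(N\mathbf w)\,d\mathbf w\to\int h\int f$. This follows from the Riemann–Lebesgue lemma on approximating $f$ by trigonometric polynomials. In the limit we may therefore average over independent uniform $L_2,\dots,L_r$, with $L_1=-\sum_{i\ge2}L_i$.

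The product over $i\ge2$ has mean $1$. Now multiply it by $\Psi(L_1)$ and expand. Every term that omits some $B_i$ has mean zero, since $\int\Psi=0$. The remaining term has mean

$$p_2\cdots p_r\,\big(\psi*b^{*(|K|-1)}\big)(0)=p_2\cdots p_r,$$

because $\psi=1$ on $|t|\le\delta$. This proves (4). □

*Proof of Theorem 2:* If there is no hedgerow, the procedure succeeds and Lemma 4 applies.

Suppose there is a hedgerow. Since $Y$ is not an ancestor of $\mathbf C$, integrating $J^\kappa$ over all non-treatments except $Y$ gives $\kappa(y)\int\rho$. By Lemma 6 and bounded convergence, $\pi_N\to(1-p)\pi+p\kappa$ in $L^1$. As $p$ does not depend on the model, the infimum $d$ of $\|\pi-\kappa\|_1$ over the identified set again satisfies $d\le(1-p)d$. So the query is vacuous.

The two conclusions exclude each other, so the procedure succeeds exactly when there is no hedgerow. □

## 5 Establishing That an Effect Exists

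Informative bounds need not reveal an effect. In $X\to M\to Y$ with $X\leftrightarrow M$, the distribution of $M_x$ is vacuous given $P(\mathbf v)$. The sharp bounds on $E[Y_x]$ are therefore $\min_mE[Y\mid m]$ and $\max_mE[Y\mid m]$, whatever the value of $x$. We now characterize the diagrams in which data can separate two treatment settings.

Consider causal effects, so that $\mathbf C=\emptyset$. Call a non-treatment ancestor $M$ of $Y$, possibly $Y$ itself, *masked* if there is a hedgerow with $M$ in the role of outcome. For a single treatment and observational data, this means that $X$ lies in a hedge for $\{M\}$. Fix settings $\mathbf x$ and $\tilde{\mathbf x}$. A *contrast path* is a directed path to $Y$ that starts at a treatment on which the settings differ and contains no other treatment.

**Theorem 3** *If every contrast path contains a masked vertex, then for every regular model and every $\varepsilon>0$, some equivalent regular model has*

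$$\|P(Y_{\mathbf x})-P(Y_{\tilde{\mathbf x}})\|_1<\varepsilon.$$

*Otherwise, for every $\varepsilon>0$ there is a regular model such that this distance exceeds $2-\varepsilon$ in all equivalent regular models.*

*Proof:* For the first claim, list the masked vertices in topological order as $M_1,\dots,M_m$. Let $\mathcal M^j$ be the model $\mathcal M$ with the kernels of $M_{j+1},\dots,M_m$ replaced by the constant $1$. Let $\Delta_j(\mathcal M)$ be the above distance in $\mathcal M^j$. Then $\Delta_0=0$, because every contrast path is cut. We show by induction that $\inf\Delta_j=0$ over each equivalence class. The case $j=m$ is the claim.

Apply Lemma 6 with outcome $M_j$ and $\kappa=1$. The carriers and relays are proper ancestors of $M_j$, so they differ from $Y$ and are continuous. Case (a) does not occur, so the same models $\mathcal M_N$ serve for both settings.

The construction uses and changes only the kernels of ancestors of $M_j$. It therefore commutes with replacing the kernels of $M_{j+1},\dots,M_m$. Replacing the kernel of $M_j$ by $1$ as well gives the same construction with a zero tilt at $M_j$. Thus, under either setting, (4) gives two $L^1$ limits for the law of $Y$:

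- in $\mathcal M_N^j$, it tends to the mixture of its laws in $\mathcal M^j$ and $\mathcal M^{j-1}$, with weights $1-p$ and $p$;
- in $\mathcal M_N^{j-1}$, it tends to its law in $\mathcal M^{j-1}$.

Let $d$ be the infimum of $\Delta_j$ over the models in the class with $\Delta_{j-1}<\varepsilon$. Such models exist by induction. The two limits give $d\le(1-p)d+p\varepsilon$, so $d\le\varepsilon$.

For the second claim, let $W_0\to\dots\to W_h=Y$ be a contrast path with no masked vertex. Let $E_0$ and $\tilde E_0$ be the singletons containing the two values of the treatment $W_0$. For $i\ge1$, choose disjoint closed sets $E_i,\tilde E_i$ in the range of $W_i$, and Lipschitz densities $f_i,\tilde f_i$ supported in them. Let $\chi_i$ be a Lipschitz $[0,1]$-valued function equal to $1$ on $E_{i-1}$ and $0$ on $\tilde E_{i-1}$. Define a model with no latent variables by

$$k_{W_i}=\eta+(1-\eta)\big[\chi_i(w_{i-1})f_i(w_i)+(1-\chi_i(w_{i-1}))\tilde f_i(w_i)\big]\qquad(i\ge1),$$

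with all other kernels equal to $1$. All kernels are at most some $C\ge1$ that does not depend on $\eta$.

Take any equivalent regular model. Under $do(\mathbf x)$, consider the event that $W_{i-1}\in E_{i-1}$ and $W_i\notin E_i$. Run the procedure of Section 4.1 with outcome $W_i$. It succeeds, since $W_i$ is not masked. Follow the proof of Lemma 4, with the indicator of this event inside the integral. Step 1 never removes $W_i$ or its parent $W_{i-1}$, so it leaves the integral unchanged.

By Lemma 3, each unexposed factor equals the corresponding product of kernels in the model just defined. A deleted component $S$ thus contributes at most $C^{|S|}$. On the event, the final component $S$ contributes at most $\eta C^{|S|-1}$. The remaining kernels integrate to one, since $\mathbf C=\emptyset$. So the event has probability at most $C^n\eta$.

Summing over $i$ gives $P(Y_{\mathbf x}\in E_h)\ge1-nC^n\eta$. In the same way, $P(Y_{\tilde{\mathbf x}}\in\tilde E_h)\ge1-nC^n\eta$. Taking $\eta$ small proves the claim. □

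For example, in $X\to A\to Y\leftarrow B$ with $X\leftrightarrow B\leftrightarrow A$, the effect of $X$ fails the identification criterion of [14]. But neither $A$ nor $Y$ is masked, so suitable observational data would establish an effect.

## 6 Conclusions

When the confounded variables are continuous, whether a query can be bounded is a property of the diagram and the available experiments. It does not depend on the observed distribution. The obstruction is a hedgerow, which for single-treatment ETT is a hedge for the outcome containing the treatment. The same structure decides whether data can ever demonstrate an effect.

Our counterexamples have positive, continuous mechanisms and reproduce the data exactly, but their regularity constants are not uniformly bounded. Any informative bound reported in the presence of a hedgerow must therefore rest on an assumption beyond the diagram and qualitative regularity, such as a numerical limit on smoothness or on confounding.

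Three questions remain open. The bounds (2) are not claimed to be sharp. Confounded discrete variables other than the outcome lie outside our criteria. So do counterfactuals that need two versions of the same non-treatment variable.
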